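\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\git}{/\!\!/}
\newcommand{\ham}{/\!\!/\!\!/}
\newcommand{\wtg}{\widetilde{\mathfrak g}^\vee}
\newcommand{\ray}{\Gamma_S^{\mathrm{ray}}}
\newcommand{\sst}{\mathrm{ss}}
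\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\hc}{hc}

\begin{document}
\title{The Hikita map for $\mathcal N\ham T$ in all types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simply connected semisimple group. We compute the coordinate ring of the torus fixed subscheme of $\overline{T^*(G/U)}$ and the cohomology ring of the Hamiltonian reduction of the Langlands dual Springer resolution by its maximal torus. The first ring surjects onto the second in every type, which extends a theorem of Setiabrata for $\mathrm{SL}_n$. We find minimal generators of the kernel, and it vanishes exactly in type $A$. More generally, for the reduction by any subtorus we construct an equivariant and quantized surjection, and we show that it is an isomorphism if and only if the reduction is smooth. This proves the Hikita--Nakajima conjecture for a family of symplectic resolutions with members of types $B$, $C$, $D$, $E_6$ and $E_7$.
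\end{abstract}
\maketitle

\section{Introduction}

Symplectic duality pairs conical symplectic singularities $X$ and $X^!$, and should translate the topology of one into the algebra of the other. Hikita's conjecture \cite{Hik} is a precise instance. It says that the cohomology of a symplectic resolution of $X$ is the coordinate ring of the subscheme of $X^!$ fixed by a maximal Hamiltonian torus. Nakajima's refinement \cite[Conj.~8.9]{KTWWY} compares the equivariant cohomology with the $B$-algebra of a quantization of $X^!$.

For $G=\mathrm{SL}_n$, Setiabrata \cite{Set} studied the pair formed by the torus reduction $\mathcal N\ham T$ of the nilpotent cone and the affine closure $\overline{T^*(G/U)}$, whose duality was suggested in \cite{DHK}. He constructed a surjection from the fixed point ring onto the cohomology and left its injectivity open. This pair comes from a quiver gauge theory by Gannon--Williams \cite{GW}, and much has since been learned about such theories. The preprint \cite{OAI} proves the flavor-equivariant Hikita conjecture for all quivers, which implies that Setiabrata's map is bijective. Varagnolo and Vasserot \cite{VV} construct the quantized surjection for all quivers, prove it bijective under a bound on the dimension of the fixed point ring, and study quivers with symmetrizers. Dinkins, Karpov and Krylov \cite{DKK} prove a quantum cohomology version for the Jordan quiver and for $ADE$ quivers with minuscule framing. Away from quivers the conjecture can fail \cite{HKM}.

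Both of Setiabrata's spaces make sense for any semisimple group, and $\overline{T^*(G/U)}$ always has symplectic singularities \cite{Gan}. The quiver description behind the results above, however, is special to type $A$. The remark closing \cite[\S3]{Set}, prompted by a referee, speculates that the isomorphism persists in all types once one of the two groups is replaced by its Langlands dual. We settle this question.

Let $G$ be a simply connected complex semisimple group with Borel subgroup $B=TU$, Weyl group $W$ and weight lattice $\Lambda$. The torus $T\times T$ acts on $G/U$ by $(s,t)\cdot gU=sgtU$. Let $G^\vee\supset T^\vee$ be the dual group, $\mathcal N^\vee$ its nilpotent cone and $\cB$ its flag variety. Write $\widetilde{\mathcal N^\vee\ham T^\vee}$ for the Hamiltonian reduction of $T^*\cB$ by $T^\vee$ at a generic stability condition. Cohomology has complex coefficients, and functions that are linear on cotangent fibers have degree $2$.

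\begin{thm}\label{thm:main}
For every $G$ there is a surjection of graded algebras
\[
\CC\Big[\overline{T^*(G/U)}^{\,T\times T}\Big]\twoheadrightarrow H^*\Big(\widetilde{\mathcal N^\vee\ham T^\vee}\Big).
\]
It is an isomorphism if and only if every simple factor of $G$ has type $A$.
\end{thm}

Thus surjectivity always holds, while the speculation is false in every other type. For $G=\mathrm{Sp}_4$ the two rings have dimensions $22$ and $14$. This does not contradict Hikita's conjecture itself, because outside type $A$ the reduction has orbifold points. Our second result shows that these points are the only obstruction, for every subtorus of $T^\vee$ and also after quantization.

Fix a subtorus $S\subseteq T^\vee$, with Lie algebra $\fs$ and cocharacter lattice $\Lambda_S\subseteq\Lambda$. Let $S^\perp\subseteq T$ be the common kernel of the characters in $\Lambda_S$. A stability condition is a pair $\theta=(\chi,\eta)$ of characters of $T^\vee$ with $\chi$ regular dominant. We view it as the linear function $\theta(\mu,\lambda)=\chi(\mu)+\eta(\lambda)$ on the weight lattice $\Lambda\times\Lambda$ of $T\times T$. We always take $\theta$ generic, that is, outside finitely many hyperplanes specified in \S\ref{sec:reduction}. Put
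\[
X_S=\overline{T^*(G/U)}\git S^\perp,\qquad M_S=T^*\cB\ham_{\!\theta}\,S .
\]
Then $X_S$ is the total space of the family of Hamiltonian reductions of $\overline{T^*(G/U)}$ by $S^\perp$, and $M_S$ is a symplectic orbifold, projective and birational over $\mathcal N^\vee\ham S$ (Proposition~\ref{prop:smooth}). Let $\cD$ be the Rees algebra of the ring of differential operators on $G/U$, with parameter $\hbar$ of degree $2$ and with $(T\times T)$-weight spaces $\cD_\gamma$. The $B$-algebra of the quantization $\cD^{S^\perp}$ of $X_S$ is
\[
\mathsf B_S=\cD_0\Big/\sum_{\gamma\in\Lambda\times\Lambda_S,\ \theta(\gamma)>0}\cD_{-\gamma}\cD_\gamma .
\]
Let $\Phi$ be the set of roots of $G^\vee$. Call $\lambda\in\Lambda$ \emph{minuscule} if $|\alpha(\lambda)|\le1$ for all $\alpha\in\Phi$. Call a primitive vector $\lambda\in\Lambda_S$ a \emph{ray} if the roots vanishing on $\lambda$ cut out the line $\CC\lambda$ in $\fs$.

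\begin{thm}\label{thm:general}
For every $G$ and $S$ there are surjections of graded algebras
\[
\kappa\colon\CC\big[X_S^{T\times T}\big]\twoheadrightarrow H^*_{T^\vee/S}(M_S),
\qquad
\kappa_\hbar\colon\mathsf B_S\twoheadrightarrow H^*_{T^\vee/S\times\CC^\times}(M_S),
\]
where $\CC^\times$ dilates cotangent fibers and $\kappa$ is the reduction of $\kappa_\hbar$ modulo $\hbar$. The following are equivalent:
\begin{enumerate}
\item $\kappa$ is an isomorphism;
\item $\kappa_\hbar$ is an isomorphism;
\item $M_S$ is smooth;
\item every ray is minuscule.
\end{enumerate}
\end{thm}

As in \cite{Set}, we present both sides of $\kappa$ as quotients of $R=\CC[\fh\times_{\fh/W}\fh]$, where $\fh=\Lie T^\vee=\Lambda\otimes\CC$. Write points as $(x,y)$. An element $c\in R$ is determined by the polynomials $c_w(y)=c(wy,y)$ for $w\in W$. Set
\[
\Gamma_S=\{(\mu,\lambda):\lambda\in\Lambda_S\setminus\{0\},\ \mu\in W\lambda\},
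\]
and let $\ray$ be the finite subset on which $\lambda$ is a ray. For $\gamma=(\mu,\lambda)\in\Gamma_S$ there are elements $z_\gamma,f_\gamma\in R$ whose components vanish when $w\lambda\ne\mu$ and are given by
\begin{equation}\label{eq:zf}
(z_\gamma)_w=\prod_{\alpha\in\Phi,\ \alpha(\lambda)>0}\alpha(y),
\qquad
(f_\gamma)_w=\prod_{\alpha\in\Phi,\ \alpha(\lambda)>0}\alpha(y)^{\alpha(\lambda)}
\qquad\text{when } w\lambda=\mu .
\end{equation}

\begin{thm}\label{thm:fixed}
We have $\CC[X_S^{T\times T}]\cong R/I$, where $I=\langle f_\gamma:\gamma\in\Gamma_S\rangle$. If $S=T^\vee$, the $f_\gamma$ with $\lambda$ conjugate to a fundamental weight already generate $I$.
\end{thm}

\begin{thm}\label{thm:cohomology}
We have $H^*_{T^\vee/S}(M_S)\cong R/K$, where $K=\langle z_\gamma:\gamma\in\Gamma_S\rangle$. The $z_\gamma$ with $\gamma\in\ray/\pm$ form a minimal generating set of $K$.
\end{thm}

The two presentations differ only in the exponents in \eqref{eq:zf}. This lets us describe the kernel of $\kappa$, and also recover the cohomology from the dual variety when $\kappa$ is not injective. Let $\cA_\gamma$ denote the weight spaces of $\cA=\CC[T^*(G/U)]$. There is a natural surjection $\res\colon\cA_0\to R$, recalled in \S\ref{sec:ring}.

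\begin{cor}\label{cor:kernel}
The kernel of $\kappa$ is minimally generated by the $z_\gamma$ with $\gamma=(\mu,\lambda)\in\ray/\pm$ and $\lambda$ not minuscule. For every $G$ and $S$,
\[
H^*_{T^\vee/S}(M_S)\cong R\Big/\sum_{0\ne\gamma\in\Lambda\times\Lambda_S}\sqrt{\res(\cA_\gamma\cA_{-\gamma})}.
\]
\end{cor}

\subsection*{Relation to earlier arguments}
For $G=\mathrm{SL}_n$ and $S=T^\vee$, Theorem~\ref{thm:fixed} is \cite[Thm.~1.2]{Set}, and the isomorphisms in Theorem~\ref{thm:general} belong to the quiver setting of \cite{GW,OAI,VV}. In that case we claim only a new proof. We use neither quivers nor the Kirwan surjectivity theorem of \cite{MN}.

Theorem~\ref{thm:fixed} is proved by reduction to rank one, in the spirit of \cite{GR}. This replaces the type $A$ formulas for the Gelfand--Graev action used in \cite{Set}. For Theorem~\ref{thm:cohomology} we deform $M_S$ inside the Grothendieck--Springer family, as proposed in \cite{Set}. The generic level set is an affine bundle over the locally free locus of $\cB$, a device used for quivers by Crawley-Boevey and Van den Bergh \cite{CBV}. We compute the cohomology of that locus by the splitting argument of Atiyah--Bott \cite{AB} and Duflot \cite{Duf}. Kirwan surjectivity for hyperk\"ahler torus quotients is already known in considerable generality \cite{HS,FJMR}, so the point here is the kernel. The discrepancy in \eqref{eq:zf} has a linear analogue, visible on comparing abelian Coulomb branches \cite[\S4]{BFN} with the cohomology of hypertoric orbifolds \cite{HS}. The triangularity argument that produces $\kappa_\hbar$ is modelled on \cite{TW} and on the construction of stable envelopes \cite{MO}.

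Appendix~\ref{app} contains examples, including smooth reductions outside type $A$.

\section{Coordinate ring of $X_S^{T\times T}$}\label{sec:ring}

This section proves Theorem~\ref{thm:fixed}. We bound from below the order to which a weight vector in $\cA$ vanishes along each root hyperplane (Lemma~\ref{lem:divisible}), and then exhibit functions attaining the bound (Lemma~\ref{lem:extend}).

\subsection{The ring $R$}
Write $\cB=G^\vee/B^\vee_-$, where $B^\vee_-$ is the negative Borel subgroup. Its $T^\vee$-fixed points are $p_w=w^{-1}B^\vee_-$, and the tangent weights at $p_w$ are the roots in $w^{-1}\Phi^+$. We use the standard descriptions of equivariant cohomology due to Borel and to Goresky--Kottwitz--MacPherson (see \cite{AF}). They say that $R\cong H^*_{T^\vee}(\cB)$, that $c_w$ is the restriction of $c$ to $p_w$, and that $c\mapsto(c_w)$ identifies $R$ with the ring of tuples of polynomials satisfying
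\begin{equation}\label{eq:gkm}
c_w\equiv c_{ws_\alpha}\pmod\alpha\qquad(w\in W,\ \alpha\in\Phi).
\end{equation}

For $\lambda\in\Lambda$, each component of the fixed locus $\cB^\lambda$ is a flag variety of the Levi subgroup centralizing $\lambda$. The components are indexed by the pairs $\gamma=(\mu,\lambda)$ with $\mu\in W\lambda$, and the component $Z_\gamma$ contains $p_w$ exactly when $w\lambda=\mu$. Applying the two descriptions to the Levi subgroup, we see that $R\to H^*_{T^\vee}(Z_\gamma)$ is surjective, and that its target consists of the tuples $(c_w)_{w\lambda=\mu}$ satisfying \eqref{eq:gkm} for the roots with $\alpha(\lambda)=0$.

The normal weights of $Z_\gamma$ at $p_w$ are the $\alpha\in w^{-1}\Phi^+$ with $\alpha(\lambda)\neq0$. The number of them with $\alpha(\lambda)<0$ depends only on $\mu$. Hence the tuples in \eqref{eq:zf} do lie in $R$:
\begin{equation}\label{eq:class}
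z_\gamma=\pm[Z_\gamma],\qquad f_\gamma=z_\gamma\prod_{\alpha(\lambda)>0}\alpha(y)^{\alpha(\lambda)-1}.
\end{equation}
Replacing $\gamma$ by $-\gamma$ changes these elements at most by a sign.

\begin{lem}\label{lem:division}
Let $\mu\in W\lambda$ and $c,d\in R$. Suppose that whenever $w\lambda=\mu$, the polynomial $d_w$ is nonzero, divides $c_w$, and is divisible by no root vanishing on $\lambda$. Then there is $r\in R$ with $c_w=r_wd_w$ whenever $w\lambda=\mu$. The same holds with $R[\hbar]$ in place of $R$.
\end{lem}
\begin{proof}
Put $r_w=c_w/d_w$. If $\alpha(\lambda)=0$, then $d_w(r_w-r_{ws_\alpha})\equiv c_w-c_{ws_\alpha}\equiv0$ modulo $\alpha$, so $r_w\equiv r_{ws_\alpha}$. Thus $(r_w)$ is a class on $Z_{(\mu,\lambda)}$, and it extends to $\cB$.
\end{proof}

\subsection{Functions on $T^*(G/U)$}
The Killing form identifies $\fg^*$ with $\fg$ and $\fh$ with $\Lie T$. Put $\fn=\Lie U$. For $\alpha\in\Phi^+$, let $e_\alpha\in\fn$ be a root vector for the root of $G$ whose coroot is $\alpha$. Then $[y,e_\alpha]=k_\alpha\alpha(y)e_\alpha$ for a constant $k_\alpha\ne0$. We have $T^*(G/U)=G\times_U\fb$, where $[gu,\xi]=[g,\Ad_u\xi]$. In particular, for $y\in\fh$ and $\tau\in\CC$,
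\begin{equation}\label{eq:shear}
[g\exp(\tau e_\alpha),y]=[g,\ y-\tau k_\alpha\alpha(y)e_\alpha].
\end{equation}
The map $G\times\fh\to T^*(G/U)$ is an isomorphism over the regular locus of $\fh=\fb/\fn$. We write $F(g,y)$ for the pullback of $F\in\cA$. If $F\in\cA_{(\mu,\lambda)}$, then
\begin{equation}\label{eq:weight}
F(sgt,y)=\mu(s)^{-1}\lambda(t)^{-1}F(g,y)\qquad(s,t\in T).
\end{equation}
For $\lambda\in\Lambda$ set
\[
P_\lambda(y)=\prod_{\alpha\in\Phi^+,\ \alpha(\lambda)>0}\alpha(y)^{\alpha(\lambda)}.
\]

\begin{lem}\label{lem:divisible}
If $F\in\cA_{(\mu,\lambda)}$, then $P_\lambda(y)$ divides $F(g,y)$ in $\CC[G]\otimes\CC[\fh]$.
\end{lem}
\begin{proof}
Let $\alpha\in\Phi^+$ with $k=\alpha(\lambda)>0$, and let $\fg$ act on $\CC[G]$ by the right regular representation. Apply $F$ to \eqref{eq:shear} and compare coefficients of $\tau^k$. This shows that $\alpha(y)^k$ divides $e_\alpha^kF$. By \eqref{eq:weight}, $F$ lies in $\CC[G]_{-\lambda}\otimes\CC[\fh]$, where the subscript denotes a weight space for the right regular representation. By $\mathfrak{sl}_2$-theory, $e_\alpha^k$ is injective on $\CC[G]_{-\lambda}$. It is therefore injective on $\CC[G]_{-\lambda}\otimes\CC[\fh]/(\alpha^k)$, so $\alpha^k$ divides $F$.
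\end{proof}

\begin{lem}\label{lem:extend}
Let $V$ be the irreducible $G$-module with extremal weight $-\lambda$. Let $v\in V$ have weight $-\lambda$ and let $\phi\in V^*$. Then $P_\lambda(y)\,\phi(gv)$ is the pullback of an element of $\cA$.
\end{lem}
\begin{proof}
The formula defines a rational function $F$ on the smooth variety $T^*(G/U)$. Its only possible poles are along the irreducible divisors $H_\alpha$ lying over the root hyperplanes in $\fb/\fn$. Fix $\alpha\in\Phi^+$ and define $j(g,y,\tau)=[g,y+\tau e_\alpha]$.

Suppose that $\alpha$ is the only positive root vanishing on $y$. The semisimple part of an element of $y+\fn$ is $U$-conjugate to $y$, and after this conjugation its nilpotent part lies in $\CC e_\alpha$. So the image of $j$ contains a dense open subset of $H_\alpha$. By \eqref{eq:shear},
\[
F\circ j=P_\lambda(y)\,\phi\Big(g\exp\Big(\frac{-\tau e_\alpha}{k_\alpha\alpha(y)}\Big)v\Big).
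\]
Since $v$ is extremal, $e_\alpha^kv=0$ for $k>\max(0,\alpha(\lambda))$. Hence $F\circ j$ is regular. If $F$ had a pole along $H_\alpha$, then $1/F$ would be regular and zero at a general point of $H_\alpha$. This contradicts the regularity of $F\circ j$ at a preimage of that point.
\end{proof}

\subsection{The fixed subscheme}
By the definition of the fixed subscheme of a torus action,
\begin{equation}\label{eq:fixed}
\CC[X_S^{T\times T}]=\cA_0\Big/\sum_{0\ne\gamma\in\Lambda\times\Lambda_S}\cA_\gamma\cA_{-\gamma}.
\end{equation}
The subalgebra $\bigoplus_\mu\cA_{(\mu,0)}$ is $\CC[G\times_B\fb]=\CC[\fg\times_{\fh/W}\fh]$, and the $T$-fixed subscheme of $\fg\times_{\fh/W}\fh$ is $\fh\times_{\fh/W}\fh$. Dividing $\cA_0$ by the terms of \eqref{eq:fixed} with $\gamma=(\mu,0)$ therefore gives a surjection $\res\colon\cA_0\to R$. If $\dot w\in G$ represents $w$, then $\res(F)_w(y)=F(\dot w,y)$.

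\begin{prop}\label{prop:products}
Let $\gamma=(\mu,\lambda)\neq0$. The ideal $\res(\cA_\gamma\cA_{-\gamma})$ equals $Rf_\gamma$ if $\mu\in W\lambda$, and is zero otherwise.
\end{prop}
\begin{proof}
Let $F\in\cA_\gamma$, $F'\in\cA_{-\gamma}$ and $c=\res(FF')$. By \eqref{eq:weight}, $F(\dot w,y)=0$ unless $w\lambda=\mu$. This settles the case $\mu\notin W\lambda$. If $w\lambda=\mu$, then Lemma~\ref{lem:divisible} shows that $c_w$ is divisible by $P_\lambda P_{-\lambda}=\pm(f_\gamma)_w$. So $c\in Rf_\gamma$ by Lemma~\ref{lem:division}.

For the reverse inclusion take $V$ as in Lemma~\ref{lem:extend}. Choose weight vectors $v_{-\lambda},v_{-\mu}\in V$ and $v^*_\lambda,v^*_\mu\in V^*$ with $\langle v^*_\lambda,v_{-\lambda}\rangle=\langle v^*_\mu,v_{-\mu}\rangle=1$. Applied to $V$ and $V^*$, that lemma gives
\[
F=P_\lambda(y)\langle v^*_\mu,gv_{-\lambda}\rangle\in\cA_\gamma,
\qquad
F'=P_{-\lambda}(y)\langle gv^*_\lambda,v_{-\mu}\rangle\in\cA_{-\gamma}.
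\]
If $w\lambda=\mu$, then $\dot wv_{-\lambda}=av_{-\mu}$ and $\dot wv^*_\lambda=a^{-1}v^*_\mu$ for some $a\in\CC^\times$. Hence $\res(FF')=\pm f_\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
The presentation follows from \eqref{eq:fixed} and Proposition~\ref{prop:products}. Now let $S=T^\vee$ and $\gamma=(\mu,\lambda)\in\Gamma_S$. Write $\lambda=u\sum n_i\omega_i$ with $u\in W$ and $n_i\ge0$, where the $\omega_i$ are the fundamental weights. Put $\lambda'=u\omega_i$ for some $i$ with $n_i>0$. The stabilizer of $\lambda$ in $W$ fixes $\lambda'$, so $\mu'=w\lambda'$ is the same for all $w$ with $w\lambda=\mu$. Moreover $\alpha(\lambda)\geq\alpha(\lambda')$ whenever $\alpha(\lambda')>0$. Lemma~\ref{lem:division}, applied to $(\mu',\lambda')$, gives $f_\gamma\in Rf_{(\mu',\lambda')}$.
\end{proof}

\section{Partial resolution of $\mathcal N^\vee\ham S$}\label{sec:reduction}

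Here we construct $M_S$, identify its cohomology with that of an open subset of $\cB$ (Corollary~\ref{cor:open}), and decide when it is smooth (Proposition~\ref{prop:smooth}).

\subsection{The family of reductions}
For $p\in\cB$ let $\fb_p\subset\fg^\vee$ be the corresponding Borel subalgebra and $\fn_p$ its nilradical. Conjugating $p$ to $p_1$ identifies $\fb_p/\fn_p$ with $\fh$. Put
\[
\wtg=\{(p,\xi)\in\cB\times(\fg^\vee)^*:\xi|_{\fn_p}=0\},
\qquad
\pi(p,\xi)=(\xi|_{\fb_p/\fn_p},\,\xi|_\fs)\in\fh^*\times\fs^*,
\]
and let $Y_{\zeta,\delta}=\pi^{-1}(\zeta,\delta)$. The first component of $\pi$ is smooth. Its fibers are twisted cotangent bundles of $\cB$, and on each of them the second component is a moment map for $S$.

The stability condition $\theta=(\chi,\eta)$ defines the ample line bundle $\mathcal L=G^\vee\times_{B^\vee_-}\CC_\chi$, with its $T^\vee$-action twisted by $\eta$. For $\gamma=(\mu,\lambda)\in\Gamma_S$, the cocharacter $\lambda$ acts on $\mathcal L|_{Z_\gamma}$ with weight $\theta(\gamma)$. We pull $\mathcal L$ back to $\wtg$ and use it to define semistability for $S$.

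Fix a finite subset of $\Gamma_S$ that contains $\ray$ and whose $f_\gamma$ generate $I$. We call $\theta$ \emph{generic} if it vanishes nowhere on this subset. Let $\cB^\circ\subseteq\cB$ be the set of points with finite stabilizer in $S$.

\begin{lem}\label{lem:stabilizers}
A point of $\cB$ or $\wtg$ with infinite stabilizer in $S$ is fixed by a ray. In particular $\cB^\circ=\cB\setminus\bigcup_{\gamma\in\ray}Z_\gamma$. If all rays are minuscule, every finite stabilizer on $\wtg$ is trivial. Otherwise some point of $\cB^\circ$ has nontrivial stabilizer.
\end{lem}
\begin{proof}
Both varieties are covered by $T^\vee$-stable charts isomorphic to representations whose nonzero weights are roots. So every stabilizer is the common kernel in $S$ of a set of roots. All such kernels occur in the chart of $\cB$ around $p_1$. The roots span $\fs^*$, so a nonzero intersection of root hyperplanes in $\fs$ contains a line of the same form. This proves the first two claims.

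Suppose all rays are minuscule, and let roots $\alpha_1,\dots,\alpha_d$ restrict to a basis of $\fs^*$. For each $i$ there is a ray $\lambda_i$ killed by all $\alpha_j$ with $j\ne i$, and $\alpha_i(\lambda_i)=\pm1$. Hence $(\alpha_1,\dots,\alpha_d)\colon\Lambda_S\to\ZZ^d$ is bijective, and the $\alpha_i$ have trivial common kernel in $S$.

Conversely, suppose $\lambda$ is a ray with $\alpha(\lambda)=k\ge2$. The common kernel in $S$ of $\alpha$ and the roots vanishing on $\lambda$ is finite, and it contains $\lambda(e^{2\pi i/k})\neq1$.
\end{proof}

At a point of $\wtg$ fixed by a ray, that ray acts on $\mathcal L$ with nonzero weight, so the point is unstable. Thus semistable points have finite stabilizers and are stable. A moment map is a submersion at points with finite stabilizer. It follows that $\cM=(\wtg)^{\sst}/S$ is an orbifold and that $\pi$ induces a submersion of orbifolds $\varpi\colon\cM\to\fh^*\times\fs^*$. By definition,
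\[
M_S=\varpi^{-1}(0)=Y_{0,0}^{\sst}/S .
\]
The variety $\cM$ is projective over the normal affine cone
\[
\cM_0=\Spec\CC[\wtg]^S=\big((\fg^\vee)^*\times_{\fh^*/W}\fh^*\big)\git S .
\]
The reduced fiber of $\cM_0$ over $0\in\fh^*\times\fs^*$ is $\mathcal N^\vee\ham S$.

\begin{lem}\label{lem:bundle}
Suppose that $\zeta(\mu)\ne\delta(\lambda)$ for all $(\mu,\lambda)\in\ray$. Then $Y_{\zeta,\delta}$ is a $T^\vee$-equivariant bundle of affine spaces over $\cB^\circ$, and all its points are semistable.
\end{lem}
\begin{proof}
If $p\in Z_{(\mu,\lambda)}$, then $\lambda$ lies in $\fb_p$ and has image $\mu$ in $\fb_p/\fn_p$. A point $(p,\xi)\in Y_{\zeta,\delta}$ would then give $\zeta(\mu)=\xi(\lambda)=\delta(\lambda)$. So $Y_{\zeta,\delta}$ lies over $\cB^\circ$. On the fiber of $\wtg$ over $p$, the map $\pi$ is the transpose of $\fb_p/\fn_p\oplus\fs\to\fg^\vee/\fn_p$. For $p\in\cB^\circ$ we have $\fs\cap\fb_p=0$, so this transpose is surjective. This proves the first claim.

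All $S$-orbits in $Y_{\zeta,\delta}$ have dimension $\dim S$, so they are closed in $\wtg$. On such an orbit, every sufficiently divisible power of $\mathcal L$ has a nowhere vanishing invariant section. For a large power this section extends to $\wtg$ by ampleness, and the extension can be chosen invariant.
\end{proof}

The next proof adapts Slodowy's argument \cite{Slo} to orbifolds.

\begin{prop}\label{prop:family}
The inclusion of every fiber of $\varpi$ into $\cM$ is a weak homotopy equivalence.
\end{prop}
\begin{proof}
Dilation of $\xi$ acts on $\cM$, scales $\varpi$ linearly, and contracts $\cM_0$ to its vertex. Choose $\phi_1,\dots,\phi_m\in\CC[\cM_0]$, all homogeneous of the same degree $k>0$ in $\xi$, whose only common zero is the vertex. The function $\psi=\sum|\phi_i|^2$ on $\cM$ is smooth, proper, and homogeneous of degree $2k$ under positive real dilations.

On $\varpi^{-1}(0)\cap\{\psi=1\}$, the vector field generating these dilations is killed by $d\varpi$ but not by $d\psi$. So $(\varpi,\psi)$ is a submersion there. Since $\{\psi=1\}$ is compact, this remains true at the points of $\{\psi=1\}$ over a neighborhood of a closed ball $\Delta=\{|a|\le\epsilon\}$. Set $C=\{\psi\le1\}\cap\varpi^{-1}(\Delta)$. By averaging in orbifold charts and using a partition of unity, we lift the coordinate vector fields on the base to vector fields tangent to $\{\psi=1\}$. Their flows trivialize $C\to\Delta$. Each fiber $C_a$ is therefore a deformation retract of $C$. In turn $C$ is a deformation retract of $\cM$, by dilating each point by the inverse of $\max(1,\psi^{1/2k},|\varpi|/\epsilon)$.

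Now let $a\in\fh^*\times\fs^*$ be arbitrary. For all large $t$, the inclusion of
$t\cdot C_{a/t}=\{\psi\le t^{2k}\}\cap\varpi^{-1}(a)$
into $\cM$ is a homotopy equivalence. Every compact subset of $\varpi^{-1}(a)$ lies in one of these sets, and the proposition follows.
\end{proof}

\begin{cor}\label{cor:open}
There is an isomorphism of graded $R$-algebras $H^*_{T^\vee/S}(M_S)\cong H^*_{T^\vee}(\cB^\circ)$.
\end{cor}
\begin{proof}
Take $(\zeta,\delta)$ as in Lemma~\ref{lem:bundle}. Because stabilizers are finite, the $T^\vee$-equivariant cohomology of each semistable locus equals the $T^\vee/S$-equivariant cohomology of its quotient. Proposition~\ref{prop:family} and Lemma~\ref{lem:bundle} then give
\[
H^*_{T^\vee/S}(M_S)=H^*_{T^\vee}(Y^{\sst}_{0,0})\cong H^*_{T^\vee}\big((\wtg)^{\sst}\big)\cong H^*_{T^\vee}(Y_{\zeta,\delta})\cong H^*_{T^\vee}(\cB^\circ).
\]
All these maps commute with pullback from $\cB$.
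\end{proof}

\begin{prop}\label{prop:smooth}
The map $M_S\to\mathcal N^\vee\ham S$ is projective and birational. The variety $M_S$ is smooth if and only if every ray is minuscule.
\end{prop}
\begin{proof}
The map $\cM\to\cM_0$ is an isomorphism over the open set of $(\zeta,\delta)$ as in Lemma~\ref{lem:bundle} with $\zeta$ regular. Since $\cM_0$ is normal, the map is surjective with connected fibers. The orbifold $M_S$ is connected by Proposition~\ref{prop:family}, hence irreducible. Also $\dim\mathcal N^\vee\ham S\ge\dim\cM_0-\dim\fh-\dim\fs=\dim M_S$. The first claim follows.

If all rays are minuscule, then $S$ acts freely on $Y_{0,0}^{\sst}$ by Lemma~\ref{lem:stabilizers}, and $M_S$ is smooth. Otherwise some $s\ne1$ of finite order in $S$ fixes a point of $\cB^\circ$. It then fixes a point of the affine space above it in $Y_{\zeta,\delta}$. So the image in $\cM$ of the $s$-fixed semistable locus is nonempty, closed, and stable under dilation. As $\cM\to\cM_0$ is proper, this image meets the fiber over the vertex, which lies in $M_S$.

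Thus some $q\in Y_{0,0}^{\sst}$ has a nontrivial finite stabilizer $S_q$. We have $T_q(T^*\cB)\cong E\oplus\fs\oplus\fs^*$ as $S_q$-modules, where $E$ is symplectic and $M_S$ is locally isomorphic to $E/S_q$. Since $G^\vee$ is adjoint, $S_q$ acts faithfully on $T^*\cB$, and hence on $E$. A symplectic transformation of finite order is never a pseudoreflection, so $E/S_q$ is singular by the Chevalley--Shephard--Todd theorem.
\end{proof}

\section{Cohomology of $M_S$}

We now prove Theorem~\ref{thm:cohomology} by deleting the subvarieties $Z_\gamma$ from $\cB$ one at a time. We then deduce Corollary~\ref{cor:kernel} and Theorem~\ref{thm:main}.

\begin{lem}[{cf.\ \cite[Prop.~13.4]{AB}}]\label{lem:gysin}
Let $V$ be a smooth $T^\vee$-variety, $\lambda\ne0$ a cocharacter, and $Z$ a component of $V^\lambda$ of codimension $k$. Then the sequence
\[
0\to H^{*-2k}_{T^\vee}(Z)\to H^*_{T^\vee}(V)\to H^*_{T^\vee}(V\setminus Z)\to0
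\]
is exact.
\end{lem}
\begin{proof}
Split $T^\vee=\lambda(\CC^\times)\times T'$, so that $H^*_{T^\vee}(Z)=H^*_{T'}(Z)[\tau]$. The normal weights of $\lambda$ are nonzero, so the Euler class of the normal bundle is a polynomial in $\tau$ whose leading coefficient is a nonzero constant. It is therefore not a zero divisor. Hence the pushforward is injective and the Gysin sequence breaks up as claimed.
\end{proof}

\begin{lem}\label{lem:delete}
Let $\Xi\subset\Gamma_S$ be finite and put $V=\cB\setminus\bigcup_{\gamma\in\Xi}Z_\gamma$. Then $R\to H^*_{T^\vee}(V)$ is surjective with kernel $\langle z_\gamma:\gamma\in\Xi\rangle$. An element $z_{\gamma'}$ lies in this kernel if and only if $Z_{\gamma'}\subseteq Z_\gamma$ for some $\gamma\in\Xi$.
\end{lem}
\begin{proof}
Let $\gamma'=(\mu',\lambda')\in\Gamma_S$ and $Z=Z_{\gamma'}\cap V$. As $Z_{\gamma'}$ is irreducible, $Z$ is empty exactly when $Z_{\gamma'}\subseteq Z_\gamma$ for some $\gamma\in\Xi$. In that case $z_{\gamma'}$ vanishes on $V$. Otherwise $Z$ is a component of $V^{\lambda'}$, and $z_{\gamma'}|_V=\pm[Z]\ne0$ by Lemma~\ref{lem:gysin}. This proves the last claim.

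For the first claim we use induction, passing from $\Xi$ to $\Xi\cup\{\gamma'\}$. We may assume $Z\neq\emptyset$. Each $Z_{\gamma'}\cap Z_{(\mu,\lambda)}$ is a union of components of $(Z_{\gamma'})^\lambda$. So $Z$ arises from $Z_{\gamma'}$ by successively deleting components of fixed loci. By Lemma~\ref{lem:gysin}, the composite $R\to H^*_{T^\vee}(Z_{\gamma'})\to H^*_{T^\vee}(Z)$ is onto. The projection formula now shows that the image of $H^*_{T^\vee}(Z)$ in $H^*_{T^\vee}(V)$ is the ideal generated by $z_{\gamma'}$. One more application of Lemma~\ref{lem:gysin} completes the step.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cohomology}]
Take $\Xi=\ray$ in Lemma~\ref{lem:delete}, so that $V=\cB^\circ$. Every $Z_\gamma$ with $\gamma\in\Gamma_S$ misses $\cB^\circ$, so the kernel is $K$. Corollary~\ref{cor:open} gives the presentation.

For minimality, let $\gamma=(\mu,\lambda)$ and $\gamma'=(\mu',\lambda')$ lie in $\ray$, and suppose $Z_{\gamma'}\subseteq Z_\gamma$. Then $\lambda$ acts trivially on $Z_{\gamma'}$, so every root vanishing on $\lambda'$ vanishes on $\lambda$. Since both are rays, $\lambda=\pm\lambda'$, and hence $\gamma=\pm\gamma'$. By Lemma~\ref{lem:delete}, none of the listed generators lies in the ideal generated by the others.
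\end{proof}

By \eqref{eq:class} we have $I\subseteq K$. We define $\kappa$ to be the quotient map $R/I\to R/K$.

\begin{proof}[Proof of Corollary~\ref{cor:kernel}]
Let $\mathfrak m\subset R$ be the maximal graded ideal. The $z_\gamma$ with $\gamma\in\ray/\pm$ form a basis of $K/\mathfrak mK$. We compute the image of each $f_\gamma$, $\gamma=(\mu,\lambda)$, in this space.
\begin{itemize}
\item If $\lambda$ is not minuscule, then $f_\gamma\in\mathfrak mK$ by \eqref{eq:class}.
\item If $\lambda$ is a minuscule ray, then $f_\gamma=z_\gamma$.
\item If $\lambda$ is minuscule but not a ray, then $Z_\gamma\subseteq Z_{\gamma'}$ for some $\gamma'\in\ray$. The inclusion is strict, since otherwise the primitive vector $\lambda$ would be a ray. By Lemma~\ref{lem:delete} and a comparison of degrees, $f_\gamma=z_\gamma\in\mathfrak mz_{\gamma'}\subseteq\mathfrak mK$.
\end{itemize}
So the $z_\gamma$ attached to non-minuscule rays, with $\gamma$ taken up to sign, form a basis of $K/(I+\mathfrak mK)$. The graded Nakayama lemma gives the first claim.

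For the second, by Proposition~\ref{prop:products} it suffices to show that $\sqrt{Rf_\gamma}=Rz_\gamma$. Suppose $c\in R$ has $c_w=0$ whenever $w\lambda\neq\mu$. If $w\lambda=\mu$ and $\alpha(\lambda)\neq0$, then $c_{ws_\alpha}=0$, so $\alpha$ divides $c_w$ by \eqref{eq:gkm}. Lemma~\ref{lem:division} gives $c\in Rz_\gamma$. Thus $Rz_\gamma$ is the ideal of all such $c$, which is radical. It contains $f_\gamma$, and \eqref{eq:zf} shows that a power of $z_\gamma$ lies in $Rf_\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $S=T^\vee$. The rays are the $W$-conjugates of the fundamental weights. They are all minuscule exactly when the highest root of each simple factor of $G^\vee$ has all its coefficients equal to $1$. This happens only in type $A$. Now apply Corollary~\ref{cor:kernel}.
\end{proof}

\begin{rem}
Passing from $G$ to an isogenous group cannot restore the isomorphism. It restricts $\lambda$ to a sublattice of $\Lambda$, which can only make $I$ smaller.
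\end{rem}

\section{The $B$-algebra of differential operators on $G/U$}

It remains to construct $\kappa_\hbar$. We show that the relations of $\mathsf B_S$ satisfy a vanishing condition and a divisibility condition (Lemma~\ref{lem:relations}), and that any class satisfying both vanishes on the semistable locus (Lemma~\ref{lem:unstable}).

\subsection{The Harish-Chandra map}
Let $D$ be the ring of differential operators on $G/U$, filtered by order, so that $\cD=\bigoplus_i\hbar^iD_{\le i}$. We use the result of Ginzburg and Riche \cite[\S3.6]{GR} that the symbol map $\cD/\hbar\cD\to\cA$ is an isomorphism.

Let $\rho$ be the half sum of the positive roots of $G$, and let $\mathsf M(x)$ be the Verma module for $\fg$ with highest weight $x-\rho$. Differentiating the action of $G\times T$ on functions gives operators $\mathsf l_\xi$ for $\xi\in\fg$ and $\mathsf r_h$ for $h\in\Lie T$. We choose the sign of the identification $T^*(G/U)=G\times_U\fb$ so that their symbols are the linear coordinates on the two factors of $\fg\times_{\fh/W}\fh$.

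\begin{lem}\label{lem:modules}
For $w\in W$ and $y\in\fh$ there is a $D$-module $N=\bigoplus_{\lambda\in\Lambda}N_\lambda$ such that the $\mathsf r_h$ act on $N_\lambda$ with weight $y+\lambda+\rho$, and $N_\lambda$ is a weight module for $\fg$ with the character of $\mathsf M(w(y+\lambda))$.
\end{lem}
\begin{proof}
The points $u\dot wtU$ with $u\in\dot wU_-\dot w^{-1}$ and $t\in T$ form an open subset of $G/U$. It is the product of $T$ with an affine space whose coordinates $u_\beta$ are indexed by the roots $\beta$ of $G$ with $w^{-1}\beta<0$. Differential operators on this open set, and hence $D$, act on the sum of the spaces
\[
N_\lambda=\CC[u_\beta:\beta>0]\otimes\CC[\partial_\beta:\beta<0]\,\boldsymbol\delta\otimes\CC\,t^{-y-\lambda-\rho},
\]
where $u_\beta\boldsymbol\delta=0$ for $\beta<0$. In these coordinates $\mathsf l_h=\mathsf r_{w^{-1}h}-\sum\beta(h)u_\beta\partial_\beta$. The negative roots $\beta$ that occur have sum $-w\rho-\rho$. So $1\otimes\boldsymbol\delta\otimes t^{-y-\lambda-\rho}$ has $\fg$-weight $w(y+\lambda)-\rho$. The weights of the variables $u_\beta$ and $\partial_\beta$ appearing in $N_\lambda$ are the negative roots, each taken once.
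\end{proof}

Let $n\in N_0$ be a nonzero vector of highest weight. The algebra $\cD_0$ acts on the line $\CC n$, with $\hbar$ acting as $1$. Map $\CC[\fh\times\fh][\hbar]$ to $\cD_0$ by sending the linear functions $x(h)$ and $y(h)$ to $\hbar(\mathsf l_h+\rho(h))$ and $\hbar(\mathsf r_h-\rho(h))$. A polynomial then acts on $n$ by its value at $(wy,y,1)$.

The algebra $\cD'=\bigoplus_\mu\cD_{(\mu,0)}$ is generated by $\hbar$, the $\hbar\mathsf l_\xi$ and the $\hbar\mathsf r_h$, since their symbols generate $\CC[\fg\times_{\fh/W}\fh]$. Put $J=\cD_0\cap\cD'\hbar\mathsf l_{\fn}$. Then $J$ kills $n$, and by the PBW theorem $\CC[\fh\times\fh][\hbar]$ surjects onto $\cD_0/J$. We obtain a graded surjection
\[
\hc\colon\cD_0\to R[\hbar],\qquad d\cdot n=\hc(d)_w(y,1)\,n\quad\text{for all $w$ and $y$}.
\]
The center of $U\fg$ acts on $G/U$ through the $\mathsf r_h$ by the Harish-Chandra isomorphism, so $p(x)-p(y)\in J$ for $p\in\CC[\fh]^W$. Hence $\ker(\hc)=J$. Modulo $\hbar$, the map $\hc$ is $\res$. Since $\chi$ is regular dominant, $J$ vanishes in $\mathsf B_S$, and therefore
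\begin{equation}\label{eq:B}
\mathsf B_S=R[\hbar]\Big/\sum_{\gamma\in\Lambda\times\Lambda_S,\ \theta(\gamma)>0}\hc(\cD_{-\gamma}\cD_\gamma).
\end{equation}

\begin{lem}\label{lem:relations}
Let $\gamma=(\mu,\lambda)$ with $\theta(\gamma)>0$, and let $c=\hc(ab)$ with $a\in\cD_{-\gamma}$ and $b\in\cD_\gamma$. Then for every $w\in W$:
\begin{enumerate}
\item[(i)] $c_w=0$ if $\theta(w\lambda,\lambda)\le0$;
\item[(ii)] $\hbar-\alpha$ divides $c_w$ for each $\alpha\in w^{-1}\Phi^+$ with $\alpha(\lambda)<0$.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume that $a$ and $b$ are homogeneous, and then work at $\hbar=1$. The vector $bn\in N_\lambda$ has weight $wy-\rho+\mu$. If it is nonzero, then $w\lambda-\mu$ is a sum of positive roots of $G$, so $\theta(w\lambda,\lambda)\ge\theta(\gamma)>0$. This proves (i).

For (ii), choose $y$ with $\alpha(y)=1$ on which no root other than $\pm\alpha$ takes an integer value. Such $y$ are Zariski dense in the hyperplane $\alpha=1$, so it suffices to show that $abn=0$. The only positive coroot of $G$ that is integral on $wy$ or on $w(y+\lambda)$ is $w\alpha$. Its values on them are $1$ and $1+\alpha(\lambda)\le0$. By the theorems of Verma and Bernstein--Gelfand--Gelfand \cite[Ch.~4, 5]{Hum}, $\mathsf M(w(y+\lambda))$ is simple and $\mathsf M(wy)$ has length two. By Lemma~\ref{lem:modules}, $N_\lambda$ is then a simple Verma module.

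Let $L$ be the simple quotient of $\mathsf M(wy)$. As a proper quotient of a Verma module, it has smaller Gelfand--Kirillov dimension than $N_\lambda$. So does its tensor product with any finite-dimensional module $V$. Hence
\[
\mathrm{Hom}_\fg(V\otimes L,N_\lambda)=0,\qquad
\mathrm{Hom}_\fg(V\otimes N_\lambda,L)=\mathrm{Hom}_\fg(N_\lambda,V^*\otimes L)=0 .
\]
The operators $a$ and $b$ generate finite-dimensional $G$-submodules $V_a,V_b\subset D$, and the action maps $V_b\otimes N_0\to N_\lambda$ and $V_a\otimes N_\lambda\to N_0$ are $\fg$-linear.

The module $U\fg\cdot n$ is either $L$ or $\mathsf M(wy)$. In the first case, the first vanishing gives $bn=0$. In the second case $N_0=\mathsf M(wy)$ by comparing characters, and the composite $V_a\otimes N_\lambda\to N_0\to L$ is zero. Since $abn$ is a multiple of $n$, and $n$ has nonzero image in $L$, we get $abn=0$.
\end{proof}

Identify $R[\hbar]$ with $H^*_{T^\vee\times\CC^\times}(T^*\cB)$, where $\hbar$ is the weight of the dilation action. The tangent weights of $T^*\cB$ at $p_w$ are $\alpha$ and $\hbar-\alpha$ for $\alpha\in w^{-1}\Phi^+$.

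\begin{lem}\label{lem:unstable}
Let $\lambda\in\Lambda_S$. If $c\in R[\hbar]$ satisfies (i) and (ii) for all $w$, then $c$ restricts to zero on $(T^*\cB)^{\sst}$.
\end{lem}
\begin{proof}
If $\lambda=0$, then (i) says that $c=0$. Assume $\lambda\ne0$, and list the pairs $\gamma=(\mu,\lambda)$ with $\mu\in W\lambda$ in order of increasing $\theta(\gamma)$, breaking ties arbitrarily.

Let $Q\subset T^*\cB$ be the set of $q$ for which $\lim_{t\to\infty}\lambda(t)q$ exists. It is closed, being the preimage of a linear subspace under the proper map $T^*\cB\to(\fg^\vee)^*$. It is the disjoint union of the smooth Bia\l ynicki-Birula strata $Q_\gamma$, on which the limit lies over $Z_\gamma$. The closure relations of the Bruhat decomposition of $\cB$ give
\begin{equation}\label{eq:closure}
\overline{Q_\gamma}\subseteq Q_\gamma\cup\bigcup_{\theta(\gamma')>\theta(\gamma)}Q_{\gamma'}.
\end{equation}
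Suppose $\theta(\gamma)>0$, and put $d=[\overline{Q_\gamma}]\in R[\hbar]$. We record three properties of $d$.

First, $d$ vanishes on $(T^*\cB)^{\sst}$. Indeed, let $q\in\overline{Q_\gamma}$ and let $\sigma$ be an invariant section of a positive power of $\mathcal L$. Then $\lambda(t)\sigma(q)=\sigma(\lambda(t)q)$ converges as $t\to\infty$, while $\lambda$ acts on the limiting fiber with positive weight. This forces $\sigma(q)=0$.

Second, $d$ satisfies (ii). If $\alpha\in w^{-1}\Phi^+$ and $\alpha(\lambda)<0$, then the line $\ell\subset T^*_{p_w}\cB$ of weight $\hbar-\alpha$ meets $Q$ only at its origin. So $d_w$ vanishes in $H^*_{T^\vee\times\CC^\times}(\ell\setminus0)=\CC[\fh][\hbar]/(\hbar-\alpha)$.

Third, by \eqref{eq:closure}, $d$ vanishes on each $Z_{\gamma'}$ that precedes $Z_\gamma$. In particular it satisfies (i). For $p_w\in Z_\gamma$, the polynomial $d_w$ is the product of the normal weights of $Q_\gamma$:
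\[
d_w=\prod_{\alpha\in w^{-1}\Phi^+,\ \alpha(\lambda)>0}\alpha\ \cdot\prod_{\alpha\in w^{-1}\Phi^+,\ \alpha(\lambda)<0}(\hbar-\alpha).
\]

Now suppose $c\neq0$, and let $\gamma$ be the first pair with $c|_{Z_\gamma}\ne0$. By (i), $\theta(\gamma)>0$. Let $p_w\in Z_\gamma$, and let $\alpha\in w^{-1}\Phi^+$ satisfy $\alpha(\lambda)>0$. Then $w\lambda-ws_\alpha\lambda$ is a positive multiple of a positive root of $G$, so $p_{ws_\alpha}$ lies on an earlier component. Hence $c_{ws_\alpha}=0$, and $\alpha$ divides $c_w$ by \eqref{eq:gkm}. Together with (ii), this shows that $d_w$ divides $c_w$.

By Lemma~\ref{lem:division} there is $r\in R[\hbar]$ such that $c-rd$ vanishes on $Z_\gamma$. This class also vanishes on all earlier components, satisfies (i) and (ii), and agrees with $c$ on $(T^*\cB)^{\sst}$. After finitely many such steps we reach zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
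The surjection $\kappa$ was constructed in \S4. Conditions (1), (3) and (4) are equivalent by Corollary~\ref{cor:kernel} and Proposition~\ref{prop:smooth}.

Write $H=H^*_{T^\vee/S}(M_S)$ and $H_\hbar=H^*_{T^\vee/S\times\CC^\times}(M_S)=H^*_{T^\vee\times\CC^\times}(Y_{0,0}^{\sst})$. By \eqref{eq:B} and Lemmas~\ref{lem:relations} and~\ref{lem:unstable}, the restriction map $R[\hbar]\to H_\hbar$ factors through a map $\kappa_\hbar\colon\mathsf B_S\to H_\hbar$. Since $R\to H$ is onto, so is $H_\hbar\to H$. The Gysin sequence for $\CC^\times$ then shows that $\hbar$ is not a zero divisor on $H_\hbar$ and that $H_\hbar/\hbar H_\hbar=H$.

On the other side, $\cD/\hbar\cD=\cA$ and Proposition~\ref{prop:products} give
\[
\mathsf B_S/\hbar\mathsf B_S=R/\langle f_\gamma:\gamma\in\Gamma_S,\ \theta(\gamma)>0\rangle=R/I .
\]
The last equality holds because $f_{-\gamma}=\pm f_\gamma$ and $\theta$ is generic. So $\kappa_\hbar$ reduces to $\kappa$, and it is surjective by the graded Nakayama lemma. As $\hbar$ is not a zero divisor on $H_\hbar$, we have $\ker\kappa_\hbar/\hbar\ker\kappa_\hbar\cong\ker\kappa$. A second use of Nakayama's lemma shows that (1) and (2) are equivalent.
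\end{proof}

\appendix
\section{Examples}\label{app}

\begin{example}
Let $S$ be the image of a nonzero minuscule weight of $G$. Such weights exist in types $A$, $B$, $C$, $D$, $E_6$ and $E_7$. The only rays are this weight and its negative, so $M_S$ is a symplectic resolution and $\kappa$ and $\kappa_\hbar$ are isomorphisms.

There are also examples of rank two in types $D$ and $E_6$. Let $\Lambda_S$ be spanned by two distinct minuscule fundamental weights $\omega,\omega'$. On the pair $(\omega,\omega')$, each positive root takes one of the values $(0,0)$, $(1,0)$, $(0,1)$, $(1,1)$. The rays are $\pm\omega$, $\pm\omega'$ and $\pm(\omega-\omega')$, and all of them are minuscule. So the same conclusion holds.
\end{example}

\begin{example}
Let $G=\mathrm{Sp}_4$ and $S=T^\vee$. With $q$ recording degree $2$, the ring $R$ has Hilbert series
\[
\frac{(1-q^2)(1-q^4)}{(1-q)^4}=1+4q+9q^2+16q^3+\cdots .
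\]
The set $\ray/\pm$ has $16$ elements, of which $8$ have $\lambda$ minuscule, and each $Z_\gamma$ is a projective line. By Theorem~\ref{thm:cohomology}, the sixteen $z_\gamma$ form a basis of the degree $6$ part of $R$. So the Poincar\'e polynomial of $M_S$ is $1+4q+9q^2$.

The kernel of $\kappa$ is generated by the eight $z_\gamma$ with $\lambda$ not minuscule. For such $\gamma$, the space $H^2_{T^\vee}(Z_\gamma)$ is spanned by the root $\alpha$ with $\alpha(\lambda)=2$ and the classes of the two fixed points. We have $\alpha z_\gamma=f_\gamma\in I$. The class of each fixed point of $\cB$ also lies in $I$, since that point lies on a curve $Z_{\gamma'}$ with $\lambda'$ minuscule. Hence the kernel is concentrated in degree $6$, and the fixed point ring has Hilbert series $1+4q+9q^2+8q^3$.
\end{example}

\begin{example}
Let $G$ be simple and not of type $A$, and let $S=T^\vee$. By Corollary~\ref{cor:kernel}, $\kappa$ is bijective in degrees below $2d$ and fails to be injective in degree $2d$. Here $d$ is the least dimension of $G/P$, as $P$ runs over the maximal parabolic subgroups attached to non-minuscule fundamental weights:
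\[
\begin{array}{c|cccccccc}
G&B_n&C_n&D_n&E_6&E_7&E_8&F_4&G_2\\\hline
d&2n-1&\min\big(4n-5,\binom{n+1}2\big)&4n-7&21&33&57&15&5
\end{array}
\]
\end{example}

\end{document}
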